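# A short proof of the polynomial–exponential dichotomy for ordered structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oudrar and Pouzet proved that the profile of a hereditary class of finite ordered relational structures is eventually polynomial or at least exponential, according to whether the number of monomorphic components of its members is bounded. They also proved that the ordered structures with no finite monomorphic decomposition have a finite basis. We give short, self-contained proofs of both theorems for every finite signature. The exponential bound comes from a direct switching argument, and the only outside result used for the dichotomy is Dickson's lemma. A separate argument gives the optimal lower bound for every arity and every size.

## 1. Introduction

Fix a finite relational signature with all arities at most $m$, where $m\ge1$. An *ordered structure* is a set with a linear order $<$ and relations of this signature. The order is not counted in $m$. Substructures are always induced.

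A class $\mathscr C$ of finite ordered structures is *hereditary* if it is closed under isomorphism and substructures. Its *profile* $\varphi_{\mathscr C}(n)$ counts its $n$-point members up to isomorphism. The *age* of a structure $R$ is the class of finite structures that embed in $R$, and $\varphi_R$ is the profile of this age.

For finite subsets $A,B$ of $R$, write $A\cong B$ if they induce isomorphic substructures. A *monomorphic decomposition* of $R$ is a partition of its domain such that $A\cong B$ whenever $|A\cap P|=|B\cap P|$ for every part $P$. It is an *interval decomposition* if its parts are convex, and it is *finite* if it has finitely many parts. The *monomorphic components* of Pouzet and Thiéry [9] are the parts of the coarsest monomorphic decomposition. So having at most $k$ components means having a monomorphic decomposition with at most $k$ parts.

The following are the main results of Oudrar and Pouzet [7, 8], stated with an explicit exponential bound.

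**Theorem 1 (dichotomy).**

(a) *Let $\mathscr C$ be a hereditary class of finite ordered structures. If its members have boundedly many monomorphic components, then they have interval decompositions with boundedly many parts, and $\varphi_{\mathscr C}$ is eventually a polynomial. Otherwise $\varphi_{\mathscr C}(n)\ge 2^{\lfloor n/m\rfloor}$ for all $n$.*

(b) *Let $R$ be an ordered structure. If $R$ has a finite monomorphic decomposition, then it has a finite interval decomposition, and $\varphi_R$ is eventually a polynomial. Otherwise $\varphi_R(n)\ge 2^{\lfloor n/m\rfloor}$ for all $n$.*

**Theorem 2 (finite basis).** *Let $\mathscr O$ be the class of ordered structures with no finite monomorphic decomposition. Let $\mathscr D\subseteq\mathscr O$ contain every member of $\mathscr O$ that embeds in a member of $\mathscr D$; for example, $\mathscr D=\mathscr O$. Then there is a finite set $\mathfrak A\subseteq\mathscr D$ of pairwise incomparable structures such that every member of $\mathscr D$ contains a copy of a member of $\mathfrak A$. Each member of $\mathfrak A$ has at least exponential profile.*

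### Previous work

The jump from polynomial to Fibonacci growth was proved for permutations by Kaiser and Klazar [4], with a shorter proof by Huczynska and Vatter [3]. It was proved for ordered graphs by Balogh, Bollobás and Morris [1], and for edge-coloured ordered complete graphs by Klazar [5]. Oudrar [6] treated the finite basis for binary structures. Hančl and Klazar [2] obtained the optimal jump for 2-coloured ordered 3-uniform hypergraphs, for $n\ge23$, by a long case analysis.

For arbitrary arity, Theorems 1 and 2 were announced with a proof outline in [7], with "quasi-polynomial" in place of "polynomial". The only full proof I know is in [8]. It has three stages:

1. Classes are reduced to ages, using Higman's theorem and Pouzet's theorem that hereditarily well-quasi-ordered classes have finitely many bounds.
2. Almost multichainable structures are extracted, using Ramsey's theorem and a threshold theorem for a family of equivalence relations. In [7] this threshold is derived from a result of Ille.
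3. The substructures of the extracted structures are counted. This gives bounds $a\,c^n$ for large $n$, where $a>0$ and $c$ is the largest root of $X^{k+1}-X^k-1$ for a suitable $k$.

The polynomial case uses the structure theory of [9].

### What is new

Oudrar and Pouzet distinguish two points $x,y$ by a set $F$ with $F\cup\{x\}\not\cong F\cup\{y\}$. We require in addition that **$F$ avoid the whole interval $[x,y]$**. Then $m-1$ points suffice for $F$, and on suitably chosen disjoint intervals the choices between $x$ and $y$ can be made independently.

This replaces all three stages in the proof of Theorem 1, and the structure theory of [9] is not needed. Theorem 2 then follows from one application of Ramsey's theorem, with no analysis of the structures it produces. These proofs occupy Sections 2–4.

Section 5, which is not needed for Theorems 1 and 2, determines the exact lower bound. Define
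$$g_m(n)=1\quad(0\le n<m),\qquad g_m(n)=g_m(n-1)+g_m(n-m)\quad(n\ge m).$$

**Theorem 3.** *In both parts of Theorem 1, the bound $2^{\lfloor n/m\rfloor}$ can be replaced by $g_m(n)$, for all $n\ge0$. Some ordered structure with a single $m$-ary relation has profile exactly $g_m$.*

For $m=2$ this is the Fibonacci bound of [1, 4, 5], which [7] states for ordered directed graphs. For $m=3$ it gives the theorem of [2] for any number of colours and without the restriction $n\ge23$. To my knowledge, the exact bound is new for $m\ge4$.

The note [7] also reports explicit bases in two special cases, namely unordered graphs and ordered directed graphs of order type $\omega$. We do not rederive those lists.

## 2. Breaks

The only possible isomorphism between two finite ordered structures is the increasing bijection. It is an isomorphism if and only if its restriction to every set of at most $m$ points is one.

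Write $F+x$ for $F\cup\{x\}$. A closed interval $[x,y]$ of $R$, with $x<y$, is a **break** if some finite set $F$ disjoint from $[x,y]$ satisfies
$$F+x\not\cong F+y .$$
We call $F$ a *witness* for the break. The increasing bijection $F+x\to F+y$ fixes $F$ and sends $x$ to $y$, so any tuple on which it fails to preserve a relation must involve $x$. Hence **every witness contains a witness with at most $m-1$ points**. Also, every finite superset of a witness that avoids $[x,y]$ is a witness.

**Lemma 1 (sliding).** *A partition of $R$ into convex sets, none containing a break, is an interval decomposition.*

*Proof.* Let $A=\{a_1<\dots<a_n\}$ and $B=\{b_1<\dots<b_n\}$ have equally many points in each part. Then $a_i$ and $b_i$ lie in the same part for every $i$. We show $A\cong B$ by induction on the number of indices with $a_i\ne b_i$.

Let $i$ be the least such index, and assume by symmetry that $a_i<b_i$. The set $F=B\setminus\{b_i\}$ avoids $[a_i,b_i]$, and this interval is not a break. So $B\cong F+a_i$, and $F+a_i$ agrees with $A$ at one more index than $B$ does. ∎

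**Lemma 2 (switching).** *If a finite or infinite ordered structure $R$ has $(2m-1)n$ pairwise disjoint breaks, then $\varphi_R(n)\ge2^{\lfloor n/m\rfloor}$.*

*Proof.* Choose for each of these breaks a witness with at most $m-1$ points. Join two breaks by an edge if the witness of one meets the other. Any $s\ge1$ breaks span at most $(m-1)s$ edges, so one of them has at most $2m-2$ neighbours among them. Repeatedly select such a break and delete it together with its neighbours. This gives $n$ breaks $[x_i,y_i]$, with witnesses $F_i$, such that every $F_i$ avoids every $[x_j,y_j]$.

Put $q=\lfloor n/m\rfloor$. The set $F_1\cup\dots\cup F_q$ has at most $(m-1)q\le n-q$ points. Enlarge it to a set $W$ of exactly $n-q$ points by adding some of $x_{q+1},\dots,x_n$. Consider the $2^q$ sets
$$W\cup\{z_1,\dots,z_q\},\qquad z_i\in\{x_i,y_i\},$$
each of size $n$. Since $W$ avoids the first $q$ breaks, the increasing bijection between two of these sets fixes $W$ and matches the two choices of each $z_i$. If the choices differ at $i$, it maps $F_i+x_i$ onto $F_i+y_i$ or conversely, so it is not an isomorphism. ∎

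A structure with a monomorphic decomposition into $k$ parts has profile at most $(n+1)^k$. This is less than $2^{\lfloor n/m\rfloor}$ for large $n$, so Lemma 2 gives:

> (★) In a structure with a monomorphic decomposition into $k$ parts, the number of pairwise disjoint breaks is bounded in terms of $k$ and $m$.

## 3. Hereditary classes

Cut a finite ordered structure between consecutive points $x<y$ whenever $[x,y]$ is a break. Call the resulting convex pieces its *blocks*. For ordered graphs these are the homogeneous blocks of [1].

A block contains no break. Indeed, if $[x,y]$ lies in a block and $F$ avoids $[x,y]$, then moving from $x$ to $y$ one point at a time gives $F+x\cong F+y$. By Lemma 1, **the blocks form an interval decomposition**. Taking every second cut shows that **a structure with $b$ blocks has $\lfloor b/2\rfloor$ pairwise disjoint breaks**.

The next lemma uses the familiar method of counting vectors in a down-set of $\mathbb N^t$; compare [1, 3, 4].

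**Lemma 3.** *If every member of a hereditary class $\mathscr C$ has at most $k$ blocks, then $\varphi_{\mathscr C}$ is eventually a polynomial of degree less than $k$.*

*Proof.* Call a block *long* if it has at least $m$ points. Suppose we delete points from long blocks, leaving at least $m$ in each. We claim that the blocks of the resulting structure are exactly the remnants of the old blocks.

No new cut appears inside a remnant, because a witness in a substructure is also a witness in the original structure. Now consider an old cut $x<y$, with a witness $F$ of at most $m-1$ points. Let $x'<y'$ be the surviving points next to this cut. Each shortened block still has at least $m-1$ points other than $x'$ and $y'$. So there is a surviving set $F'$, avoiding $x'$ and $y'$, with as many points in each block as $F$. Then
$$F'+x'\cong F+x\not\cong F+y\cong F'+y',$$
and the cut persists. This proves the claim.

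The *core* of a structure is obtained by shortening every long block to exactly $m$ points. By Lemma 1 it is well defined up to isomorphism. The *excess vector* lists the numbers $|B|-m$ for the long blocks $B$, from left to right.

The core and the excess vector determine the structure up to isomorphism. By the claim, they determine the sizes of all the blocks. They also determine the isomorphism type of each set of at most $m$ points, since this set is isomorphic to a subset of the core with equally many points in each block.

Cores have at most $km$ points, so there are finitely many. Fix a core $Q$ with $t\le k$ long blocks, and let $D\subseteq\mathbb N^t$ be the set of excess vectors of the members of $\mathscr C$ with core $Q$. The contribution of $Q$ to $\varphi_{\mathscr C}(n)$ is the number of vectors in $D$ with coordinate sum $n-|Q|$. If $t=0$, this is eventually zero.

Suppose $t\ge1$. By heredity and the claim, $D$ is closed downwards. Dickson's lemma says that every subset of $\mathbb N^t$ has finitely many minimal elements, so $\mathbb N^t\setminus D$ is a finite union of cones $w+\mathbb N^t$. Finite intersections of cones are cones. For large $N$, the cone $w+\mathbb N^t$ contains
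$$\binom{N-\sum_j w_j+t-1}{t-1}$$
vectors with sum $N$. Inclusion–exclusion finishes the proof. ∎

**Proof of Theorem 1(a).** Suppose the members of $\mathscr C$ have boundedly many monomorphic components. By (★) they have boundedly many disjoint breaks, and hence boundedly many blocks. The blocks give the required interval decompositions, and Lemma 3 applies.

Otherwise the number of blocks is unbounded, since the blocks form a monomorphic decomposition. So the number of disjoint breaks is unbounded, and Lemma 2 applies for every $n$. ∎

## 4. Infinite structures

**Lemma 4.** *An ordered structure $R$ with no finite interval decomposition has infinitely many pairwise disjoint breaks.*

*Proof.* Call a convex set *large* if it cannot be partitioned into finitely many convex sets that contain no break of $R$. By Lemma 1, the whole domain is large.

Every large set $I$ contains two disjoint breaks. Suppose not, and let
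$$L=\{v\in I: v<x\text{ for some break }[x,y]\subseteq I\}.$$
The initial segment $L$ of $I$ then contains no break. Any break in $I\setminus L$ must begin at the least point of $I\setminus L$. So $L$, that least point if it exists, and the rest of $I$ form a partition showing that $I$ is not large.

We can therefore split a large set into two convex pieces, each containing a break. One piece is large. Set aside a break from the other piece, and repeat inside the large one. ∎

**Proof of Theorem 1(b).** Suppose $R$ has a finite monomorphic decomposition. It restricts to every finite substructure, so $\varphi_R$ is eventually a polynomial by part (a). By (★) and Lemma 4, $R$ has a finite interval decomposition. If $R$ has no finite monomorphic decomposition, apply Lemmas 4 and 2. ∎

A *row* is an $(m+1)$-tuple that lists the ends $x,y$ of a break and then a witness of at most $m-1$ points, padded with copies of $x$ if necessary. The *diagram* of a tuple records which equalities, order relations and relations of the signature hold among its entries. Tuples of a given length have finitely many possible diagrams.

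**Proof of Theorem 2.** As in [7, 8], we extract a homogeneous sequence. Let $R\in\mathscr D$. By Lemma 4 there are rows $r_0,r_1,\dots$ in $R$ whose breaks are pairwise disjoint. Put $h=\max(m,2)$, and colour each set $\{i_1<\dots<i_h\}$ by the diagram of the concatenation $r_{i_1}\cdots r_{i_h}$. By the infinite Ramsey theorem we may pass to a subsequence on which the colour is a constant $\Delta$.

Let $S$ be the substructure on the entries of the remaining rows. It has infinitely many disjoint breaks, because it contains their ends and witnesses. So $S\in\mathscr O$ by (★), and hence $S\in\mathscr D$.

Every equality or relation among the entries involves at most $h$ rows, so $\Delta$ determines $S$ up to isomorphism. Thus only finitely many $S$ arise as $R$ varies. From this finite list, discard one at a time any structure that contains a copy of another remaining one. What is left is $\mathfrak A$. Its members have at least exponential profile by Lemma 2. ∎

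## 5. The optimal bound

We now prove Theorem 3.

**Sharpness.** For $m\ge2$, take $\mathbb N$ with the relation consisting of the tuples $(mi,mi+1,\dots,mi+m-1)$, $i\in\mathbb N$. The case $m=3$ is the example in [2]. The $n$-point substructures correspond to the compositions of $n$ into parts $1$ and $m$, and there are $g_m(n)$ of these. For $m=1$, take $\mathbb N$ with the set of even numbers; the profile is $2^n=g_1(n)$.

**Reduction to one structure.** In either exponential case of Theorem 1, we have a hereditary class $\mathscr C$ whose members have arbitrarily many disjoint breaks. In case (b), this class is the age.

Consider the diagrams of finite sequences of rows with pairwise disjoint breaks, taken in members of $\mathscr C$. Under extension they form an infinite tree with finite levels. By König's lemma this tree has an infinite branch. The branch describes an increasing chain of members of $\mathscr C$, whose union $R$ is countable, has infinitely many disjoint breaks, and has its age inside $\mathscr C$.

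It suffices to prove $\varphi_R\ge g_m$. Since $R$ is countable, we may take its domain to be a bounded set of real numbers with the usual order.

**Step 1: minimal witnesses.** A *system of width $d$* is a sequence of pairwise disjoint breaks $[x_i,y_i]$, $i\in\mathbb N$, with witnesses $K\cup M_i$, where $K$ does not depend on $i$ and
$$K\cap M_i=\varnothing,\qquad |M_i|=d-1,\qquad |K|+d\le m .$$
Systems exist: take $K=\varnothing$ and infinitely many witnesses of the same size at most $m-1$. Fix a system of least width $d$.

> **Claim.** Let $B\supseteq K$ be a finite subset of $R$. For all large $i$, the set $B\cup M_i$ is a witness for $[x_i,y_i]$, but no set $B\cup M'$ with $M'\subsetneq M_i$ is a witness.

The first assertion holds because $B$ meets only finitely many of the breaks. Suppose the second fails for infinitely many $i$. For these $i$ there are witnesses $F_i$ with $|F_i|\le m-1$ and $|F_i\setminus B|<d-1$. On a subsequence, both $F_i\cap B$ and $|F_i\setminus B|$ are constant. This gives a system of smaller width, a contradiction.

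**Step 2: bands.** List $M_i+x_i$ as $u_i^1,\dots,u_i^d$, with $u_i^1=x_i$. After passing to a subsequence, each sequence $(u_i^j)_i$ is constant or strictly monotone. None is constant: the $x_i$ are distinct, and a point common to all $M_i$ could be moved into $K$, reducing the width.

So $(u_i^j)_i$ tends to a real limit $\lambda_j$ from one side. Define its *band* $I_j$ to be $(\lambda_j-\varepsilon,\lambda_j)$ if it increases, and $(\lambda_j,\lambda_j+\varepsilon)$ if it decreases. Choose $\varepsilon>0$ so small that the bands avoid $K$, and any two are either disjoint or have the same limit and side.

For $i\ge1$, the point $y_i$ lies between $x_i$ and one of $x_{i-1},x_{i+1}$. Thus $y_i$ tends to $\lambda_1$ from the same side as $x_i$. Finally, extend the list of bands periodically by $I_{s+d}=I_s$.

**Step 3: a tree of types.** Call a sequence $P=(p_1,\dots,p_t)$ of points of $R$ *admissible* if $p_s\in I_s$ for every $s$, and the terms in any one band move strictly towards the limit of that band. Its *type* is the isomorphism type of $K\cup\{p_1,\dots,p_t\}$. Let $T(t)$ be the number of types of admissible sequences of length $t$. Then $T(t)\le\varphi_R(t+|K|)$.

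The relative order of $p_1,\dots,p_t$ and the points of $K$ is the same for all admissible sequences of length $t$. So an isomorphism between two of the associated sets fixes $K$ and matches terms with the same index. Hence the type of a sequence determines the types of its initial segments, and the types form a rooted tree with $T(t)$ nodes at level $t$. Every admissible sequence can be extended, so every node has a child.

We show that
$$T(t+d)\ \ge\ T(t+d-1)+T(t)\qquad(t\ge0).\tag{1}$$

Let $P$ be admissible of length $t$, put $B=K\cup\{p_1,\dots,p_t\}$, and take $i$ large. The list $I_{t+1},\dots,I_{t+d}$ is a rearrangement of $I_1,\dots,I_d$. We can therefore append the $d$ points of $M_i+x_i$ to $P$, in a suitable order, to get an admissible sequence. Replacing $x_i$ by $y_i$ gives another admissible sequence, since no other term lies in $[x_i,y_i]$.

By the Claim, these two sequences have different types. Their initial segments of length $t+d-1$ have the same type. Indeed, if the omitted terms are $x_i$ and $y_i$, the segments are equal. Otherwise a point of $M_i$ is omitted, and the Claim applies again.

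Thus every node at level $t$ has a descendant at level $t+d-1$ with at least two children. (For $d=1$, this is the node itself.) Different nodes at level $t$ have different descendants, and every node has at least one child. This proves (1).

**Conclusion.** Put $U(n)=T(\max(n-|K|,0))$. Then $U$ is nondecreasing and $1\le U(n)\le\varphi_R(n)$. Since $m\ge|K|+d$, inequality (1) gives, for $n\ge m$,
$$U(n)\ge U(n-1)+U(n-d)\ge U(n-1)+U(n-m).$$
By induction, $\varphi_R(n)\ge U(n)\ge g_m(n)$ for all $n$. ∎

## 6. Further consequences

The same arguments recover three refinements stated in [8].

**Minimal classes.** Let $\mathfrak A$ be a finite basis of $\mathscr O$. By the reduction in Section 5 and Theorem 2, every hereditary class whose profile is not polynomially bounded contains the age of a member of $\mathfrak A$. So it contains a minimal class whose profile is not polynomially bounded. There are only finitely many such minimal classes, namely the inclusion-minimal ones among these ages.

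**Finite unions of ages.** In Lemma 3, each down-set $D$ is a finite union of products of initial segments of $\mathbb N$. In each nonempty product, choose a nondecreasing cofinal sequence of vectors. The corresponding structures embed successively into one another, block into block, and we take their union. This shows that $\mathscr C$ is a finite union of ages of structures that have interval decompositions with at most $k$ parts.

**The bound of [8, Theorem 1.4].** Call $x$ and $y$ equivalent if $F+x\cong F+y$ for every set $F$ of at most $k$ points other than $x,y$. Suppose $R$ has infinitely many pairwise inequivalent points. Form $R'$ on the same ordered set, with one relation for each isomorphism type on at most $k+1$ points. This relation holds on the increasing enumerations of the subsets of $R$ of that type.

Points in the same part of a monomorphic decomposition of $R'$ are equivalent in $R$, so $R'$ has no finite monomorphic decomposition. Subsets isomorphic in $R$ are isomorphic in $R'$. Theorem 3 therefore gives $\varphi_R\ge\varphi_{R'}\ge g_{k+1}$, which implies the bound $a\,c^n$ quoted in Section 1.
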